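# The growth law of the chromo-Weibel instability in an expanding background

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the chromo-Weibel instability can restore the longitudinal pressure of a free-streaming quark-gluon plasma. We work with the non-Abelian 3D+3V hard-expanding-loop equations in the continuum, for any compact gauge group. We prove that the largest amplification of a small seed is $\exp[2\sqrt{\mu\tau}-{\rm const}\cdot\tau^{3/14}]$ up to powers of the proper time $\tau$, and we compute the constant. Here $\mu$ is fixed by the particle density. The second term is absent from the accepted asymptotic law. The result determines the earliest time at which a seed of size $\Delta$ can isotropize the pressure, through the first subleading power of $\ln(1/\Delta)$. The fastest growing fields have a narrow, non-thermal longitudinal spectrum, centered at a rapidity wave number proportional to $\tau^{9/14}$.

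---

A central question about the early stage of heavy-ion collisions is how quickly longitudinal pressure is built up. At weak coupling the expansion makes the momentum distribution oblate, and such a plasma is subject to the non-Abelian version of the Weibel instability [1,2]. Arnold, Lenaghan and Moore argued that dilution slows the growth to an exponential in $\sqrt\tau$ [3]. This behavior was then seen in classical Yang-Mills simulations [4].

The hard-expanding-loop (HEL) framework [5,6] treats the problem systematically. From a late-time approximation for Abelian modes without transverse momentum, Romatschke and Rebhan [5] obtained the law $\tau^{1/4}\exp(2\sqrt{\mu\tau})$ at large rapidity wave number $\nu$. Here $\mu=\pi m_D^2\tau_{\rm iso}/8$, and $m_D$ is the Debye mass at the time $\tau_{\rm iso}$ when the background is isotropic. They also observed numerically that modes with larger $\nu$ start to grow later. Rebhan and Steineder [7] extended the numerical study to general wave vectors and seeds.

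Attems, Rebhan and Strickland [8,9] simulated the full SU(2) equations. They found that the fields regenerate longitudinal pressure after a time set mainly by the seed amplitude, and that the longitudinal spectra fit a Boltzmann form. Kurkela and Moore [10] estimated parametrically that such a delay scales as a squared logarithm. Later work has largely followed the strong-field stage by simulation [2,11]. To our knowledge, no sharp growth bound covering all wave vectors, or the nonlinear equations, has been derived.

In this paper we prove such a bound and show that it is attained. Put $x=\sqrt{\mu\tau}$ and $\sigma=\mu\tau_{\rm iso}$. A mode of large $\nu$ must wait until it becomes unstable, which costs $3(\sigma\nu)^{1/3}$ e-folds. A mode of small $\nu$ is redshifted out of the band of fastest growth, which costs $2x^3/3\nu^2$ e-folds. No mode avoids both losses, and the best compromise gives the exponent

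$$S(x)=2x-\frac72\left(\frac{4\sigma^2x^3}{3}\right)^{1/7},\qquad\text{attained at}\qquad \nu_*=\frac1\sigma\left(\frac{4\sigma^2x^3}{3}\right)^{3/7}.$$

The main work is to show that oblique modes, memory effects and non-Abelian couplings cannot do better.

## 1. Dynamical Framework

The background is $f_{\rm iso}\big(\sqrt{p_\perp^2+p_\eta^2/\tau_{\rm iso}^2}\big)$. The evolution starts at $\tau_0>\tau_{\rm iso}$, and we use units with $\tau_0=1$. The coordinates $(\mathbf x_\perp,\eta)$ range over $\mathbb R^3$ or over any periodic box.

Let $\delta=\tau_{\rm iso}/\tau$ and $M=\sqrt{\mu/\tau}$, so that $M\,d\tau=2\,dx$. We label a particle of rapidity $y$ by its azimuth $\phi$ and the conserved quantity $u=\sinh(y-\eta)/\delta$. Define

$$\mathbf e=(\cos\phi,\sin\phi),\quad c=\sqrt{1+\delta^2u^2},\quad \mathbf v=\frac{(\mathbf e,\delta u)}{c},\quad \mathbf n=(\mathbf e,u/\delta),\quad \langle\cdot\rangle=\int\frac{d\phi}{2\pi}\int\frac{2\,du}{\pi(1+u^2)^2}\,(\cdot).$$

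In orthonormal components and temporal gauge, the HEL equations of Ref. [9] read

$$\begin{aligned}
&\dot{\mathbf E}+\mathbf E_\perp/\tau=\mathbf D\times\mathbf B-\mathbf j,\qquad \dot{\mathbf B}+\mathbf B_\perp/\tau=-\mathbf D\times\mathbf E,\\
&\dot W+\mathbf v\cdot\mathbf D\,W=\mathbf n\cdot\mathbf f,\qquad J\equiv(\rho,\mathbf j)=2M^2\langle(1,\mathbf v)W\rangle .
\end{aligned}\tag{1.1}$$

Here $\mathbf f=\mathbf E+\mathbf v\times\mathbf B$ and $\mathbf D=(\nabla_\perp,\tau^{-1}\partial_\eta)+ig[\mathbf A,\cdot\,]$, with $\dot{\mathbf A}_\perp=-\mathbf E_\perp$ and $\partial_\tau(\tau A_z)=-\tau E_z$. The constraints are $\mathbf D\cdot\mathbf E=\rho$ and $\mathbf D\cdot\mathbf B=0$.

As in Refs. [8,9], the total pressures are sums of particle and field parts. The particle parts are those of free streaming and fall as $P_T\sim\tau^{-1}$, $P_L\sim\tau^{-3}$ [6]. The field parts are

$$P_T^f=\tfrac12(E_z^2+B_z^2),\qquad P_L^f=\tfrac12(E_\perp^2+B_\perp^2)-P_T^f .$$

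We write $F=(\mathbf E,\mathbf B)$, $X=(F,W)$ and $|X|^2=|F|^2+\langle|W|^2\rangle$. The norm $\|\cdot\|$ is the corresponding Sobolev norm $H^s$ in $(\mathbf x_\perp,\eta)$, for any fixed $s\ge2$. A *seed of size $\Delta$* is any set of initial data obeying the constraints with $\|\mathbf A\|+\|X\|\le\Delta$.

Constants $C$ may depend on the fixed parameters, but never on $\tau$, $\Delta$ or the wave vector. We write $a\lesssim b$ for $a\le Cb$, and $a\preceq b$ for $a\le C\tau^Cb$.

### Single modes

Consider the linearized equations for a mode with $\mathbf k=(k_\perp,0,k_z)$ and $k_z=\nu/\tau$. By symmetry we take $k_\perp,\nu\ge0$. Let $U(\tau,\tau_1)$ be the propagator of $X$. The derivative terms are anti-Hermitian and $\langle u^2\rangle=1$, so

$$\big|\,d|X|/d\tau\,\big|\lesssim\tau|X|,\qquad \big|\,d\langle|W|^2\rangle^{1/2}/d\tau\,\big|\lesssim\tau|F| .\tag{1.2}$$

Solving for $W$ gives

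$$J(\tau)=2M^2\big\langle(1,\mathbf v)e^{-i\Phi(\tau,\tau_1)}W(\tau_1)\big\rangle+2M^2\int_{\tau_1}^\tau d\tau'\,\big\langle(1,\mathbf v)e^{-i\Phi(\tau,\tau')}\,\mathbf n'\cdot\mathbf f'\big\rangle ,\tag{1.3}$$

where $\Phi(\tau,\tau')=\int_{\tau'}^\tau\mathbf k\cdot\mathbf v$ and a prime means evaluation at $\tau'$.

Put $\epsilon=M/k_z=x/\nu$ and $\kappa=\delta k_z=M\sigma\nu/x^3$. Let $\lambda_0(\epsilon)$ be the positive root of

$$\lambda^2(1+\epsilon^2+\epsilon^2\lambda^2)=1 .\tag{1.4}$$

It decreases from 1 to 0, and $\lambda_0=1-\epsilon^2+O(\epsilon^4)$. In Appendices A–C we prove that there are constants $\Lambda\ge1$ and $\lambda_*\in[\frac12,1)$ such that, with

$$\Gamma=\big[M\max(\lambda_0(\epsilon),\lambda_*)-\kappa\big]_+\,,\tag{1.5}$$

the following hold.

**(A)** If $k_\perp\ge\Lambda M(\tau_1)$, then $|U(\tau,\tau_1)|\preceq e^{x-x_1}$.

**(B)** If $k_\perp\le\Lambda M(\tau)$, then $|U(\tau,\tau_1)|\preceq\exp\int_{\tau_1}^\tau\Gamma$.

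**(C)** If $\tau$ is large, $k_\perp=0$ and $x^{5/4}\le\nu\le x^{3/2}$, there is a solution obeying the constraints with $|X(\tau_0)|=1$ and $|B_2(\tau)|\succeq\exp\int_{\tau_0}^\tau\Gamma$. Its only nonzero field components are $E_1$ and $B_2$.

The appendices assume the linearized constraints, but we will need (A) and (B) for arbitrary data. To extend them, let $C_E=i\mathbf k\cdot\mathbf E-\rho$ and $C_B=i\mathbf k\cdot\mathbf B$. Both $\tau C_E$ and $\tau C_B$ are conserved. Hence $|C_E|\lesssim(1+|\mathbf k|)|X(\tau_1)|$ and $|C_B|\le|\mathbf k||X(\tau_1)|$. The configuration $X_p$ with

$$\mathbf E_p=-\frac{i\mathbf k\,C_E}{1+\mathbf k^2},\qquad \mathbf B_p=-\frac{i\mathbf k\,C_B}{\mathbf k^2},\qquad W_p=-\frac{C_E}{2M^2(1+\mathbf k^2)}$$

has the same $C_E$ and $C_B$ (take $\mathbf B_p=0$ if $\mathbf k=0$). Both $X_p$ and its residual in the linear equations are $\preceq|X(\tau_1)|$. The residual obeys the constraints, because $\tau C_E$ and $\tau C_B$ are constant. Duhamel's formula for $X-X_p$ then gives (A) and (B) in general.

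## 2. Results

Fix a pressure ratio $\mathcal R$ above the largest free-streaming value of $P_L/P_T$, for example $\mathcal R=1$. Let $\tau_*(\Delta)$ be the infimum, over all seeds of size $\Delta$, of the first time at which $P_L\ge\mathcal RP_T$ at some point. The following statements hold for every compact gauge group.

**(i) Growth law.** The linear propagator, including all wave vectors, satisfies

$$\ln\|U(\tau,\tau_0)\|=S(x)+O(\ln\tau),\qquad\tau\to\infty. \tag{2.1}$$

**(ii) Nonlinear bound.** There is a $C$ such that, as long as $C\tau^C\Delta e^{S}\le1$, the solution of (1.1) with any seed of size $\Delta$ exists and obeys

$$\|X\|\preceq\Delta e^{S},\qquad \|X-U(\tau,\tau_0)X(\tau_0)\|\preceq\Delta^2e^{2S}. \tag{2.2}$$

**(iii) Earliest isotropization.** As $L=\ln(1/\Delta)\to\infty$,

$$\boxed{\;\tau_*(\Delta)=\frac1{4\mu}\left[L+\frac72\left(\frac{\sigma^2L^3}{6}\right)^{1/7}+O(\ln L)\right]^2\;}\tag{2.3}$$

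**(iv) Spectrum.** Fix $\theta>0$, and let $X_\theta$ be the part of $X$ with $\big||\nu|/\nu_*-1\big|\ge\theta$. There is a $\beta_\theta>0$ such that, in the range of (ii),

$$\|X_\theta\|\preceq\Delta e^{S}\left(e^{-\beta_\theta x^{3/7}}+\Delta e^{S}\right).\tag{2.4}$$

The gauge group, the coupling, the box, the initial time, the index $s$ and the threshold $\mathcal R$ enter (2.3) only through the $O(\ln L)$ term.

By (2.1), no linear solution grows like $e^{2\sqrt{\mu\tau}}$ times a power of $\tau$ as $\tau\to\infty$. The law of Ref. [5] therefore describes each mode only during a finite window.

Statement (iv) applies to any field that comes within a power of $\tau$ of the maximal growth. Such a field has all but a vanishing fraction of its energy near $|k_z|=\nu_*/\tau\propto\tau^{-5/14}$, until $\Delta e^S$ reaches an inverse power of $\tau$.

### Derivation of the growth law

From (1.5),

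$$I(\nu,x)\equiv\int_{\tau_0}^\tau\Gamma=2\int_{x_0}^x\Big[\max\big(\lambda_0(x'/\nu),\lambda_*\big)-\frac{\sigma\nu}{x'^3}\Big]_+dx' .$$

The integrand is at most 1, and it vanishes for $x'\le x_\nu\equiv(\sigma\nu)^{1/3}$. For large $x$ there are three ranges of $\nu$.

If $\nu\ge x^{3/2}$, the waiting period alone gives $I\le2x-x^{1/2}/C$. If $\nu\le x^{5/4}$, the integrand is at most $1-x^{-1/2}/C$ for $x'\ge x/2$, which gives the same bound.

In the remaining range $x'/\nu\le x^{-1/4}$, so we can expand $\lambda_0$. The quartic term contributes $O(x^5/\nu^4)=O(1)$. Above $x_\nu$ the bracket can be negative only for $x'\le2x_\nu$, and dropping the positive part costs $O(x_\nu^3/\nu^2)$. Since also $\sigma\nu/x^2=O(1)$, we obtain

$$I=2x-3(\sigma\nu)^{1/3}-\frac{2x^3}{3\nu^2}+O(1)=2x-(\sigma\nu_*)^{1/3}\Big[3\Big(\frac\nu{\nu_*}\Big)^{1/3}+\frac12\Big(\frac{\nu_*}\nu\Big)^2\Big]+O(1).\tag{2.5}$$

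The last bracket has its unique minimum, $7/2$, at $\nu=\nu_*$. This value lies in the remaining range because $\nu_*\propto x^{9/7}$. As $3/7<1/2$, we conclude that $\sup_\nu I=S+O(1)$. Rounding $\nu_*$ to a wave number allowed in a box changes (2.5) by $O(1)$. Statement (C) now gives the lower bound in (2.1).

For the upper bound, note that $M$ decreases with time. A general mode is therefore covered by (B) up to some $x_\Lambda\in[x_0,x]$ and by (A) afterwards. We also have

$$S(x)-S(x')\ge\tfrac32(x-x')-C\qquad(x\ge x').\tag{2.6}$$

The exponent of the mode is thus at most

$$I(\nu,x_\Lambda)+x-x_\Lambda\le S(x)-\tfrac12(x-x_\Lambda)+C .\tag{2.7}$$

Plancherel's theorem completes the proof of (2.1). Since $\Gamma\le M$, the same splitting gives

$$\|U(\tau,\tau')\|\preceq e^{2(x-x')}.\tag{2.8}$$

### Non-Abelian terms and the spectrum

The nonlinear terms in (1.1) are commutators of $\mathbf A$ with $X$. They contain no derivatives, so their norm is $\lesssim\|\mathbf A\|\|X\|$. Picard iteration gives a unique solution, which continues as long as these norms stay finite.

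We now use a continuity argument of the kind familiar from Guo and Strauss [12]. Write the linear bound as $\|U(\tau,\tau_0)\|\le C_1\tau^{C_1}e^S$, and suppose that $\|X\|\le2C_1\tau^{C_1}\Delta e^S$ up to time $\tau$. Integrating $\mathbf E$ gives $\|\mathbf A\|\preceq\Delta e^S$. By Duhamel's formula, (2.8) and (2.6),

$$\|X-U(\tau,\tau_0)X(\tau_0)\|\preceq\Delta^2\int_{\tau_0}^\tau d\tau'\,e^{2(x-x')+2S(x')}\preceq\Delta^2e^{2S(x)} .$$

If $C\tau^C\Delta e^S\le1$ with $C$ large, this strictly improves the supposed bound. This proves (ii).

For (iv) it remains to bound the linear part of $X_\theta$. If $x-x_\Lambda\ge x^{1/2}$, the required loss is already present in (2.7). Otherwise $\nu_*(x_\Lambda)/\nu_*(x)\to1$, and the loss follows from (2.5) and the bounds for the two outer ranges of $\nu$.

### Derivation of the isotropization time

The inequality $P_L\ge\mathcal RP_T$ requires $|F|^2\ge1/(C\tau)$ at some point. Since $\sup|F|\lesssim\|X\|$, statement (ii) excludes this while $S\le L-C\ln L$.

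Conversely, choose $\tau$ with $S=L+C\ln L$, and take the solution (C) at the allowed $\nu$ closest to $\nu_*$. Add $i$ times the same solution rotated by $90^\circ$ about the beam axis, multiply by $e^{i\nu\eta}$, and take the real part. The result is a circularly polarized wave with uniform $B_\perp^2$.

Multiplied by a fixed generator of the gauge group, this wave solves the non-Abelian equations exactly. Its initial norm is $\preceq1$. After rescaling it to size $\Delta$, we have $P_T^f=0$ and $P_L^f\succeq\Delta^2e^{2S}$ everywhere at time $\tau$. Hence $P_L\ge\mathcal RP_T$ if $C$ is large.

On $\mathbb R^3$ we cut off $\mathbf A$, $\mathbf E$ and $W$ outside the past light cone of the observation point. We restore Gauss's law in the cutoff region by adding a velocity-independent term to $W$. This costs only a power of $\tau$ in the norm.

Thus $S=L+O(\ln L)$ at $\tau_*$. It follows that $x=L/2+O(L^{3/7})$, and so $x^{3/7}=(L/2)^{3/7}+O(L^{-1/7})$. Inserting this in $S$ gives (2.3).

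## 3. Conclusions

We have derived the maximal growth of the chromo-Weibel instability in the three-dimensional HEL theory, up to powers of $\tau$. The dependence of the isotropization time on the seed, observed numerically in Refs. [8,9], is bounded by the explicit law (2.3), and this bound is attained. Non-Abelian couplings cannot shorten the delay at this accuracy, which establishes for small seeds the expectation of Ref. [7] that Abelian evolution sets the upper limit. The fastest growing fields have a narrow longitudinal spectrum while they remain weak.

These results are asymptotic in $\Delta\to0$. The seeds that attain (2.3) depend on $\Delta$ and lie along one color direction; other seeds may take longer. We make no claim about the strongly non-Abelian stage or about the Boltzmann fits found at finite seed amplitude. As in Refs. [8,9], backreaction on the particle pressure is omitted, although the lower bound on $\tau_*$ involves only weak fields. Extending the growth bound to strong non-Abelian fields remains open.

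## Appendix A. Large transverse momentum

We first work on an interval $T\le\tau'\le\tau\le2T$ with $k_\perp\ge\Lambda M(T)$, and use (1.3) with $\tau_1=T$. The aim is to remove the large factor $1/\delta$ in $\mathbf n$ without introducing a factor of $|\mathbf k|$.

Put $t=\tau-\tau'$, $q=\tau_{\rm iso}u$ and $\ell=\tau c=\sqrt{\tau^2+q^2}$. Complete $\mathbf v$ to an orthonormal frame with $\mathbf e_\vartheta=(-q\mathbf e,\tau)/\ell$ and $\mathbf e_\phi=(\partial_\phi\mathbf e,0)$. Then $\partial_q\mathbf v=\tau\mathbf e_\vartheta/\ell^2$, and $\ell k_\vartheta=\nu-qk_\perp\cos\phi$ is constant in time. Therefore

$$\partial_q\Phi=k_\vartheta'\,\frac{\ell-\ell'}{\ell},\qquad \partial_\phi\Phi=k_\phi(\ell-\ell'),\qquad \mathbf n\cdot\mathbf f=\frac{1+u^2}{c}\,\mathbf v\cdot\mathbf E+\frac{u(1-\delta^2)}{\delta c}f_\vartheta .\tag{A.1}$$

Call a contribution to the $\tau'$ integrand of (1.3) *admissible* if it has the form

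$$\int\frac{du}{1+u^2}\int d\phi\;e^{-i\Phi}\,(\alpha_1F'+t\,\alpha_2J'),$$

where the matrices $\alpha_i$ are trigonometric polynomials in $\phi$ with bounded degree and bounded coefficients. The $\mathbf v\cdot\mathbf E$ term of (A.1) is admissible.

In the $f_\vartheta$ term we use $u(1+u^2)^{-2}=-\frac12\partial_u(1+u^2)^{-1}$ and integrate by parts. The operator $\delta'^{-1}\partial_u=\tau'\partial_q$ gives bounded coefficients unless it acts on the phase. In that case it gives, up to a constant and with weight $(1+u^2)^{-1}$,

$$\beta\,(\ell-\ell')\;ik_\vartheta'f_\vartheta'\;e^{-i\Phi},\qquad \beta=(1,\mathbf v)\,\frac{(1-\delta'^2)\,\tau'}{c'\ell}.$$

The laws of Gauss and Ampère give $i\mathbf k\cdot\mathbf f=\rho-\mathbf v\cdot(\mathbf j+\dot{\mathbf E}+\mathbf E_\perp/\tau)$. Equivalently,

$$ik_\vartheta f_\vartheta=(\rho-\mathbf v\cdot\mathbf j)+(\dot{\mathbf v}\cdot\mathbf E-\mathbf v\cdot\mathbf E_\perp/\tau)-ik_\phi f_\phi-(\partial_\tau+i\mathbf k\cdot\mathbf v)(\mathbf v\cdot\mathbf E).\tag{A.2}$$

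The first two terms give admissible contributions, since $\ell-\ell'\le t\le T$ and $|\dot{\mathbf v}|\le1/\tau$. By (A.1), the third becomes admissible after an integration by parts in $\phi$.

The fourth term, multiplied by $e^{-i\Phi}$, is a total $\tau'$ derivative. Since $\partial_{\tau'}[\beta(\ell-\ell')]$ is bounded, integration by parts in $\tau'$ leaves an admissible term and a boundary term. The latter contributes $O(M^2T|F(T)|)=O(|F(T)|)$ to $J$.

The $\phi$-dependent part of $\Phi$ is $k_\perp(\ell-\ell')\cos\phi$, and $\ell-\ell'\ge t/\sqrt{1+u^2}$. The $\phi$ integrals are thus Bessel functions bounded by $C(k_\perp t)^{-1/2}(1+u^2)^{1/4}$. The $u$ integral converges, and we find

$$|J(\tau)|\lesssim|X(T)|+M^2\int_T^\tau d\tau'\,(k_\perp t)^{-1/2}\big(|F'|+t|J'|\big).$$

Maxwell's equations give $|F(\tau)|\le|F(T)|+\int_T^\tau|J|$. Let $\gamma=M(2T)/4$ and $\hat J=\sup e^{-\gamma(\tau-T)}|J|$. Since $M^2k_\perp^{-1/2}\gamma^{-3/2}\lesssim\Lambda^{-1/2}$, the two inequalities imply

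$$\hat J\le C|X(T)|+C\Lambda^{-1/2}\hat J .$$

We fix $\Lambda$ so large that the last term can be absorbed. With (1.2), this gives $|U(\tau,T)|\le CT^3\exp(\frac14\int_T^\tau M)$.

For large $T$ we have $CT^3\le\exp(\frac14\int_T^{2T}M)$. Multiplying over successive doublings of $T$ gives $|U(\tau,\tau_1)|\preceq\exp(\frac12\int_{\tau_1}^\tau M)=e^{x-x_1}$, which is (A).

## Appendix B. Small transverse momentum

By (1.2) we may assume that $\tau_1$ exceeds a large fixed constant. Put $p=k_\perp/M\le\Lambda$ and $\mathbf b=(B_2,-B_1)$. A bar denotes the average over $\phi$.

### Reduction to a ring of velocities

We have

$$\mathbf n\cdot\mathbf f=\mathbf e\cdot\mathbf E_\perp+\frac u\delta\Big[E_z+\frac{1-\delta^2}{c}\,\mathbf e\cdot\mathbf b\Big],\qquad \mathbf k\cdot\mathbf v=\frac{k_\perp\cos\phi+\kappa u}{c}.$$

In the memory term of (1.3), deform the segment $|u|\le a/\delta'$, with $a=1/(4\Lambda)$, into the lower semicircle. This crosses only the double pole at $u=-i$.

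On the semicircle, $z=\delta u$ satisfies $|z|\le a$ at all times after $\tau'$. On this disc $(z/\sqrt{1+z^2})$ has derivative with real part at least $\frac12$, and $1/\sqrt{1+z^2}$ has derivative of modulus at most $2a$. Hence

$$\operatorname{Im}\mathbf k\cdot\mathbf v\le|\operatorname{Im}z|\,(2ak_\perp-k_z/2).$$

The right side is nonpositive if $k_z\ge M$. Otherwise it is at most $M/8$, while $\Gamma\ge M/2-\delta M\ge M/4$. So $|e^{-i\Phi}|\le\exp(\frac12\int_{\tau'}^\tau\Gamma)$ on the whole deformed contour. There $|u|\ge a/\delta'$, and the remaining factors are $O(|F'|\,|u|^{-3}/\delta')$. The contour therefore contributes at most

$$C\,\delta'\,|F'|\,\exp\Big(\tfrac12\int_{\tau'}^\tau\Gamma\Big).\tag{B.1}$$

We evaluate the residue on the circle $|u+i|=\frac12$, and there replace $c$ and $1-\delta'^2$ by 1. This changes the amplitude, which is $O(|F'|/\delta')$, by $O(\delta'|F'|)$. It changes the phase to

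$$\Phi_0=k_\perp t\cos\phi+u\mathcal K,\qquad \mathcal K=\int_{\tau'}^\tau\kappa .$$

Since $M\le2(\Gamma+\kappa)$, we have $|\Phi-\Phi_0|\lesssim\delta'^2\int_{\tau'}^\tau(\Gamma+\kappa)$. Also $|e^{-i\Phi_0}|\le e^{-\mathcal K/2}$. For small $\delta'$ it follows that $|e^{-i\Phi}-e^{-i\Phi_0}|\lesssim\delta'^2\exp(\frac12\int\Gamma)$. The error of the replacement is thus also bounded by (B.1).

The simplified residue equals the simplified integral over real $u$. It is evaluated with

$$\big\langle(1,u,u^2)\,e^{-iu\mathcal K}\big\rangle=(1+\mathcal K,\,-i\mathcal K,\,1-\mathcal K)\,e^{-\mathcal K}.$$

With $f_0=E_z+\mathbf e\cdot\mathbf b$, the result involves three functions of $\phi$,

$$\Big(w,\ \frac\chi\delta,\ -ik_z\zeta\Big)=\int_{\tau_1}^\tau d\tau'\,e^{-ik_\perp t\cos\phi-\mathcal K}\Big(\mathbf e\cdot\mathbf E_\perp',\ \frac{f_0'}{\delta'},\ \mathcal K\Big[\mathbf e\cdot\mathbf E_\perp'-\frac{if_0'}{\delta'}\Big]\Big).$$

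With $\mathcal D=\partial_\tau+ik_\perp\cos\phi+\kappa$, these vanish at $\tau_1$ and obey

$$\mathcal Dw=\mathbf e\cdot\mathbf E_\perp,\qquad \mathcal D\chi=f_0-\chi/\tau,\qquad \mathcal D\zeta=\chi+i\delta w+\zeta/\tau .\tag{B.2}$$

For $\nu=0$ we define $\zeta$ by (B.2). The exact current is

$$J=2M^2\Big(\overline{w-ik_z\zeta},\ \ \overline{\mathbf e\,(w-ik_z\zeta)},\ \ \overline{\chi-\kappa\zeta}\Big)+r .\tag{B.3}$$

The remainder $r$ includes the first term of (1.3), and by (B.1) it satisfies

$$\tau|r(\tau)|\lesssim|X(\tau_1)|+\int_{\tau_1}^\tau\frac{d\tau'}{\tau'}\,|F'|\,\exp\Big(\tfrac12\int_{\tau'}^\tau\Gamma\Big).\tag{B.4}$$

### The frozen spectrum

Drop $r$, $\kappa$, $\delta$ and the $1/\tau$ terms, and freeze the coefficients. This gives the extremely oblate plasma, whose dispersion relations are known [3,13]. We derive them in the form needed here, in units $M=1$.

The frozen operator is a finite-rank perturbation of a bounded triangular operator with imaginary spectrum. Its spectrum in $\operatorname{Re}\lambda>0$ therefore consists of isolated eigenvalues. Put $s=\lambda+ip\cos\phi$, $R=\sqrt{\lambda^2+p^2}$ with $\operatorname{Re}R>0$, and $N=R(R+\lambda)$. Then

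$$\overline{(1,\cos\phi,\cos^2\phi,\sin^2\phi)/s}=(1/R,\,-ip/N,\,\lambda/N,\,R/N).$$

The averages with $s^{-2}$ follow by applying $-\partial_\lambda$.

Reflection of the second transverse axis splits the system into two sectors. The odd sector $(E_2,B_1,B_z)$ gives

$$1+\epsilon^2\Big(R^2+\frac{2\lambda}{R+\lambda}\Big)=\frac2N .\tag{B.5}$$

With $\alpha=1+2/N$, the even sector reads

$$(\lambda\alpha-2k_z^2/R^3)E_1=-ik_z\alpha b_1,\qquad(\lambda+2/R)E_z=ip\alpha b_1,\qquad\lambda b_1=ipE_z-ik_zE_1 .$$

Using $\lambda(\lambda+2/R)+\alpha p^2=R^2+2$, its determinant vanishes when

$$R^2\,(N+2)\,\big[1+\epsilon^2(R^2+2)\big]=4 .\tag{B.6}$$

For real $\lambda>0$, multiply (B.5) by $N$. The left sides of both relations then increase with $\lambda$ and $R$, and both relations reduce to (1.4) at $R=\lambda$. Hence $\lambda\le\lambda_0(\epsilon)$, with equality exactly when $p=0$.

For non-real $\lambda$ we may take $\operatorname{Im}\lambda>0$. Then $0<\arg R\le\arg\lambda$ and $\operatorname{Im}R^2=\operatorname{Im}\lambda^2$. These imply $\operatorname{Re}R\ge\operatorname{Re}\lambda$ and, by the arithmetic-geometric mean inequality, $\operatorname{Im}N\ge2\operatorname{Im}R^2$. The left side of (B.5) has nonnegative imaginary part and the right side has negative imaginary part, so (B.5) has no such root.

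In (B.6) the three factors have arguments in $[0,\pi)$, which must add up to $2\pi$. The third argument is at most the first. So $\arg R^2>\pi/2$, which gives $\operatorname{Im}R^2>2(\operatorname{Re}\lambda)^2$. Moreover $|R^2|\,|1+\epsilon^2(R^2+2)|\ge\operatorname{Im}R^2$. Taking moduli in (B.6), we get

$$4\ge2(\operatorname{Im}R^2)^2>8(\operatorname{Re}\lambda)^4 .$$

At $k_z=0$ only the coefficients of $\epsilon^2$ remain in (B.5) and (B.6), and they do not vanish.

In summary, an unstable eigenvalue is either real and at most $\lambda_0(\epsilon)$, or has real part below $2^{-1/4}$. In particular, $\operatorname{Re}\lambda<1$ unless $p=\epsilon=0$.

### Adapted norms

We use the standard Lyapunov construction. Let $\mathcal L$ be a smooth family of bounded operators on a compact parameter set, with spectrum in $\operatorname{Re}\lambda<\lambda_1$. Then

$$|Z|_*^2=\int_0^\infty ds\,e^{-2\lambda_1s}|e^{s\mathcal L}Z|^2$$

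is a uniformly equivalent norm, smooth in the parameters, in which $\mathcal L$ generates growth at rate at most $\lambda_1$. Both $p$ and $\epsilon$ are proportional to $\sqrt\tau$, so the time dependence of such a norm adds only $O(1/\tau)$ to the rate. Let $\epsilon_0$ be a small constant.

*The case $\epsilon\ge\epsilon_0$.* Take $Z=(F;Mw,M\chi,M^2\zeta)$, with the $L^2$ norm in $\phi$. Since $\kappa\lesssim M\delta\lesssim1/\tau$, we have $\dot Z=M\mathcal LZ+O(|Z|/\tau+|r|)$, where $\mathcal L$ is the frozen operator. The parameters $(p,1/\epsilon)$ range over a compact set. By upper semicontinuity of the spectrum we can choose $\lambda_1<1$.

*The case $\epsilon\le\epsilon_0$.* We first separate the light waves. The constraints give

$$E_z=-2M^2\bar\zeta+\frac{2M^2\bar w-ik_\perp E_1+r_\rho}{ik_z},\qquad B_z=\frac{k_\perp b_2}{k_z}.$$

The remaining Maxwell equations are

$$\dot{\mathbf E}_\perp+\mathbf E_\perp/\tau=-ik_z\mathbf b-(0,ik_\perp B_z)-\mathbf j_\perp,\qquad \dot{\mathbf b}+\mathbf b/\tau=-ik_z\mathbf E_\perp+(ik_\perp E_z,0).$$

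Define

$$\mathbf P=\frac{2M^2\,\overline{\mathbf e\zeta}}{1+\delta^2},\qquad\mathbf h=\mathbf b-\mathbf P,\qquad\tilde{\mathbf E}=\mathbf E_\perp+i\delta\mathbf P,\qquad Z=(\tilde{\mathbf E},\mathbf h;Mw,M\chi,M^2\zeta).$$

The terms $k_z\mathbf P$ and $\kappa\mathbf P$ cancel exactly in the equations for $\tilde{\mathbf E}$ and $\mathbf h$. This leaves

$$\dot Z=\big[k_z\mathsf G-\kappa\Pi+M\mathsf V(p,\epsilon)\big]Z+O(|Z|/\tau+|r|).\tag{B.7}$$

Here $\mathsf GZ=-i(\mathbf h,\tilde{\mathbf E};0,0,0)$, and $\Pi$ projects on the last three entries. The operator $\mathsf V$ collects the other terms of the frozen system. It is bounded and polynomial in $(p,\epsilon)$, and $(1-\Pi)\mathsf V(p,0)(1-\Pi)=0$.

The spectrum of $\mathsf G$ is $\{0,\pm i\}$. Let $\Pi_\epsilon$ be the Riesz projection of $\mathsf G+\epsilon\mathsf V$ on its spectrum near 0. The analytic transformation $\Pi_\epsilon\Pi+(1-\Pi_\epsilon)(1-\Pi)=1+O(\epsilon)$ block-diagonalizes $\mathsf G+\epsilon\mathsf V$ [14]. It changes $\kappa\Pi$ only by $O(\kappa\epsilon)=O(M\delta)$. Up to the same errors as before, (B.7) becomes a fast block $k_z\mathsf G+O(M\epsilon)$ and a slow block $M\mathcal L(p,\epsilon)-\kappa$. The operator $\mathcal L$ is analytic, with $\mathcal L(p,0)=\Pi\mathsf V(p,0)\Pi$.

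The fast block grows at rate $O(M\epsilon)$, which is at most $\Gamma/2+C/\tau$. Indeed, if $\kappa\ge M/4$ then $\epsilon\le4\delta$. Otherwise $\Gamma\ge M/4$, and it suffices that $\epsilon_0$ be small.

The unstable eigenvalues of $\mathcal L$ obey (B.5) or (B.6). For $\epsilon>0$ this holds because the eliminated Maxwell equations follow from the constraints and charge conservation. For $\epsilon=0$ it follows by continuity of isolated eigenvalues.

At $p=\epsilon=0$ the slow system is

$$\dot w=0,\qquad\dot\zeta=\chi,\qquad\dot\chi=-2\bar\zeta+2\,\mathbf e\cdot\overline{\mathbf e\zeta}.$$

Its spectrum is $\{0,\pm1,\pm i\sqrt2\}$, and the eigenvalue 1 is simple in each reflection sector. In a small corner $p,\epsilon\le\epsilon_1$, each sector therefore has one simple eigenvalue near 1 with a smooth eigenprojection. This eigenvalue is real and at most $\lambda_0(\epsilon)$. We split off these two amplitudes and use the Lyapunov norm with $\lambda_1=\frac14$ on the rest of the slow block. Outside the corner, compactness again allows some $\lambda_1<1$.

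Let $\lambda_*\in[\frac12,1)$ be at least as large as all these values of $\lambda_1$. A mode passes through the corner, the rest of $\epsilon\le\epsilon_0$, and $\epsilon\ge\epsilon_0$, at most once each and in this order. In each region,

$$\frac{d}{d\tau}|Z|_*\le\Big(\Gamma+\frac C\tau\Big)|Z|_*+C|r|,\qquad |F|\lesssim|Z|+\tau|r| .\tag{B.8}$$

At a change of region, the new norm is $\lesssim|Z|+\tau|r|$.

### Control of the memory term

Let $\Omega=(\tau/\tau_1)^K\exp\int_{\tau_1}^\tau\Gamma$, and let $\mathcal N$ be the supremum of $(|Z|+\tau|r|)/\Omega$ over the time interval. Equation (B.4) gives

$$\tau|r|/\Omega\lesssim|X(\tau_1)|+\mathcal N/K .$$

Integrating (B.8) through the at most three regions then gives

$$|Z|/\Omega\lesssim|X(\tau_1)|+\mathcal N/(K-C).$$

For a large fixed $K$ we conclude that $\mathcal N\lesssim|X(\tau_1)|$. This bounds $F$, and (1.2) then bounds $W$. This proves (B).

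## Appendix C. The growing solution

Let $k_\perp=0$ and call the final time $\tau_f$. Here $o(1)$ refers to $\tau_f\to\infty$, uniformly in the range of $\nu$ in (C), and $\preceq$ refers to powers of $\tau_f$. Let $\tau_\nu$ be the time at which $\kappa=M$, that is, $x=x_\nu$. At that time we prescribe

$$F=0,\qquad W=(u/\delta)\cos\phi .$$

These data obey the constraints. At all times $W\propto\cos\phi$, and the only nonzero fields are $E_1=-\dot A$ and $B_2=b_1=ik_zA$.

### Forward evolution

The contour argument of Appendix B applies to the first term of (1.3) for this $W$. It changes the initial value in (B.2) to $\chi=\cos\phi$. It also replaces $|X(\tau_1)|$ in (B.4) by $\delta(\tau_\nu)\exp(\frac12\int_{\tau_\nu}^\tau\Gamma)$.

Since $\epsilon=o(1)$, the mode stays in the corner. Let $a_+$ be the modulus of the growing amplitude, and $a_-$ the norm of the rest of $Z$. From the slow system at $p=\epsilon=0$, initially $a_-\lesssim a_+$ and $a_+$ is of order $M(\tau_\nu)\gg\delta(\tau_\nu)$.

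The growing eigenvalue is $M\lambda_0-\kappa$. For $\tau\ge\tau_\nu$ it differs from $\Gamma$ only when $M\lambda_0<\kappa\le M$, and then by $O(M\delta^2)$. The other blocks grow at rate at most $\Gamma/2+C/\tau$. Hence

$$|\dot a_+-\Gamma a_+|\le\frac C\tau\big(a_++a_-+\tau|r|\big),\qquad \dot a_-\le\frac\Gamma2a_-+\frac C\tau\big(a_++a_-+\tau|r|\big).$$

Let $C_0$ be the initial value of $a_-/a_+$, and suppose that $a_-+\tau|r|\le(C_0+1)a_+$ up to time $\tau$. Then $|\dot a_+/a_+-\Gamma|\le C/\tau$ and $|F|\lesssim a_+$. Put $Q(\tau,\tau')=(\tau/\tau')^C\exp(-\frac12\int_{\tau'}^\tau\Gamma)$. The inequality for $a_-$ and (B.4) give

$$\frac{a_-+\tau|r|}{a_+}\le\big(C_0+o(1)\big)\,Q(\tau,\tau_\nu)+C\int_{\tau_\nu}^\tau\frac{d\tau'}{\tau'}\,Q(\tau,\tau').\tag{C.1}$$

Now $\tau\Gamma=x[\lambda_0-(x_\nu/x)^3]_+$, with $\lambda_0=1-o(1)$ and $x_\nu\to\infty$. So $\tau\Gamma$ exceeds any fixed number, except on an initial interval of length $o(1)$ in $\ln\tau$. It follows that $Q\le1+o(1)$ and that the integral in (C.1) is $o(1)$. The supposition is thus strictly improved, and it holds up to $\tau_f$.

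Consequently $a_+(\tau_f)\succeq\exp\int_{\tau_\nu}^{\tau_f}\Gamma$. At $\tau_f$ the right side of (C.1) is $o(1)$, so $Z$ is aligned with the growing eigenvector. On that eigenvector $|\mathbf h|=o(a_+)$ and $|\mathbf P|$ is of order $a_+$. Since $\Gamma=0$ before $\tau_\nu$, we obtain $|B_2(\tau_f)|\succeq\exp\int_{\tau_0}^{\tau_f}\Gamma$.

### Backward evolution

It remains to show that $|X(\tau_0)|\preceq1$. Put $\psi=\delta^2W/\cos\phi-(1-\delta^2)A$. The exact linear equations become

$$\dot\psi=-ik_zv_z\psi-\dot A-\frac2\tau(\psi+A),\qquad \ddot A+\frac{\dot A}\tau+\omega^2A=\frac{M^2}{\delta^2}\Big\langle\frac\psi c\Big\rangle ,$$

where

$$\omega^2=k_z^2-\frac{M^2}{\delta^2}(1-\delta^2)\Big\langle\frac1c\Big\rangle\ \ge\ k_z^2\big[1-(\tau/\tau_\nu)^3\big].$$

For $\tau<\tau_\nu$, the following energy of Kruskal-Oberman type [15] is therefore positive:

$$H=|\dot A|^2+\omega^2|A|^2+\frac{M^2}{\delta^2}\Big\langle\frac{|\psi|^2}{c}\Big\rangle .$$

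The terms coupling $\dot A$ to $\psi$ cancel in $\dot H$. Using $M/\delta\le k_z$, the remaining terms give

$$|\dot H|\lesssim\frac{H+k_z^2|A|^2}{\tau}\lesssim\frac{H}{\tau\,[1-(\tau/\tau_\nu)^3]} .$$

Hence $H$ changes by at most a power of $\tau_\nu$ between $\tau_0$ and $\tau_\nu-1/\tau_\nu$. On the last stretch, of length $1/\tau_\nu$, the first inequality of (1.2) shows that $|X|$ changes by a bounded factor.

So $|F|\preceq1$ on $[\tau_0,\tau_\nu]$, and the second inequality of (1.2) gives $|X(\tau_0)|\preceq1$. Dividing the solution by $|X(\tau_0)|$ proves (C).
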